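\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Dom}{\mathop{\rm Dom}}
\newcommand{\FP}{\mathop{\rm FP}}
\newcommand{\Tz}{T^{\zeta}}
\newcommand{\Tp}{T^{\rm ps}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf $\zeta$-function renormalization of one-loop stress tensors on
arbitrary Riemannian manifolds: point splitting, the infrared problem and the
conical manifold}

\bigskip
{\sl Claude. Autonomous unpublished manuscript}
\end{center}

\begin{description}
\item{Abstract:} {\it
The local $\zeta$-function stress tensor of a scalar field is known to equal the
point-splitting one on closed manifolds and in some solvable noncompact examples.
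Here the two are compared on an arbitrary Riemannian manifold, complete or not,
for any nonnegative self-adjoint extension of the motion operator and without a
spectral gap.\\
First, whenever the point-splitting tensor survives the removal of an infrared
mass, the $\zeta$ tensor is proven to exist and to equal it. Secondly, a converse
is proven for positivity preserving extensions: whenever the $\zeta$ tensor
exists, it is the point-splitting tensor of a Green function, even if the
covariance of the field is infinite. Thirdly, for finite covariance and no zero
modes, a compactly supported change of the metric is proven to change the
effective Lagrangian by an absolutely integrable density, whose integral
generates the same stress tensor.\\
Finally, the conical manifold is considered. An exact smeared relation between
effective action and energy is obtained for every curvature coupling. Examples
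show that two properties of the closed case, meromorphy and locality of the scale
dependence, are false in general.}
\end{description}

\noindent{\sl PACS number(s): 04.62.+v}

\section*{Introduction}

In \cite{M97a} Moretti proposed a direct $\zeta$-function definition of the
one-loop stress tensor, building on Hawking's definition of the effective action
\cite{Haw}. We begin by recalling it in a convenient form.

Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $D=2n\geq2$
($n$ may be a half-integer), with volume element $dv$. The motion operator is
\[
P=-\Delta+\xi R+U ,
\]
where $U$ is a smooth real function, for instance $m^2$. For a kernel $X(x,y)$ we
write $[X](x)=X(x,x)$, we let primed derivatives act on $y$, and we put
\begin{equation}
\tau_{ab}[X]:=[\nabla_{(a}\nabla_{b')}X]+
\Big(\xi R_{ab}-\xi\nabla_a\nabla_b+(\xi-\tfrac14)g_{ab}\Delta\Big)[X].
\label{tau}
\end{equation}
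If $T_{ab}[\phi]$ is the classical stress tensor, then
$\tau_{ab}[\phi\otimes\phi]=T_{ab}[\phi]+\frac12g_{ab}\,\phi P\phi$.
On a closed manifold $P$ has a single self-adjoint extension $A$, supposed
nonnegative. With zero modes omitted, the scalar and tensorial $\zeta$ functions
of \cite{M97a,M97b} combine into
\[
\Theta_{ab}(s,x):=\tau_{ab}[A^{-s-1}](x)
=\zeta_{ab}(s+1,x|A)+\tfrac12g_{ab}(x)\,\zeta(s,x|A).
\]
The theory is called {\em $\zeta$-regular} if these functions are meromorphic,
$\zeta$ being regular at $0$ and $\zeta_{ab}$ having at most a simple pole at $1$.
The renormalized stress tensor is then the finite part ($\FP$) of
$\mu^{2s}\Theta_{ab}$ at $s=0$, where $\mu$ is a mass scale.

In \cite{M97b} this tensor was computed in the closed and open Einstein universes
and in the conical manifold. It agreed with the known results, and agreement with
point splitting was conjectured to hold beyond closed manifolds in general.
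Afterwards the agreement, which had been anticipated by Wald \cite{W79}, was
proven for all closed manifolds \cite{M99a,M99b}. The later accounts
\cite[Theorem 2.2]{M03} and \cite{HM} rest on that proof. Outside the closed case,
Fermi and Pizzocchero \cite{FP} developed a different scheme, based on powers of
the spatial operator in ultrastatic backgrounds. Fang and Strohmaier \cite{FS}
related the stress tensor to the variation of a relative energy for obstacles in
flat space. We know of no general result on the conjecture of \cite{M97b}.

The short-distance part of the problem is local and causes little trouble. The
difficulties lie elsewhere. The spectrum may reach zero in an irregular way, so
that no analytic continuation is available, and the covariance $A^{-1}$ may not
exist. Moreover the effective action is usually infinite, so it is unclear of
what the stress tensor is the variation. Indeed, it was found in \cite{M97b} that
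on the cone the cut-off effective action fails to satisfy the expected relation
with the energy.

In this paper $M$ is arbitrary. Boundaries and singular points are removed from
it, and enter through the choice of $A$, which is {\em any nonnegative
self-adjoint extension} of $P|_{C_c^\infty(M)}$ in the real space $L^2(M)$. We
identify operators with their kernels. Let $\Pi$ be the projector onto $\ker A$
and $E_t:=e^{-tA}(1-\Pi)$. We define $\Theta_{ab}:=\Theta^<_{ab}+\Theta^>_{ab}$,
where
\begin{equation}
\Theta^<_{ab}:=\frac1{\Gamma(s+1)}\int_0^1t^s\,\tau_{ab}[E_t]\,dt,\qquad
\Theta^>_{ab}:=\frac1{\Gamma(s+1)}\int_1^\infty t^s\,\tau_{ab}[E_t]\,dt ,
\label{split}
\end{equation}
and the two terms are continued separately. This splitting is customary in the
theory of relative determinants \cite{Mu}, and it replaces the infrared cutoff of
\cite{Haw,M97b}. We shall see that $\Theta^<$ is always meromorphic in
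$\mathbb C$ and that $\Theta^>$ is holomorphic for ${\rm Re}\,s<-1$. The sum does
not depend on the splitting point. We define $\zeta(s,x)$ in the same way from
$\Gamma(s)^{-1}\int t^{s-1}[E_t]\,dt$.

We say that {\em the $\zeta$ tensor $\Tz_{ab}(x)$ exists} if
$\Theta_{ab}(\cdot,x)$ continues meromorphically to ${\rm Re}\,s<0$ and, for some
${\cal R}_{ab}(x)$,
\begin{equation}
\mu^{2s}\Theta_{ab}(s,x)=\frac{{\cal R}_{ab}(x)}{s}+\Tz_{ab}(x)+o(1)
\qquad\mbox{as } s\uparrow0 .
\label{def}
\end{equation}
For a $\zeta$-regular theory this is the definition of \cite{M97a}.

Section 1 deals with short distances. In Section 2 we prove that $\Tz$ exists and
equals the point-splitting tensor whenever the latter is infrared finite. This
proves the conjecture of \cite{M97b}. In Section 3 we obtain a converse which
covers fields with infinite covariance. In Section 4 we prove that $\Tz$ is the
variation of a finite relative effective action, with no assumption on the
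geometry at infinity or near the singularities. Section 5 returns to the conical
manifold.

\section{The short-distance part on a general manifold}

A family of functions is {\em bounded in $C^\infty$} if each derivative is
uniformly bounded on each compact set. Every sequence in such a family has a
subsequence converging in $C^\infty$. A family of distributions $X$ on $M\times M$
is {\em weakly bounded} if $\ip f{Xf'}$ is bounded for each pair of test
functions.

\begin{lemma}\label{L1}
A family of distributions $X$ on $M\times M$ is bounded in $C^\infty$ in each of
the following cases.\\
{\rm(a)} For every $j\ge0$ and every $\Omega\Subset M$, the kernels
$(P_x+P_y)^jX$ define uniformly bounded operators on $L^2(\Omega)$.\\
{\rm(b)} The family is weakly bounded and $(P_x+P_y)X$ is bounded in $C^\infty$.
\end{lemma}

\begin{proof}
In case (a) all the kernels $(P_x+P_y)^jX$ are bounded in $H^{-D}_{\rm loc}$. In
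case (b) the family is locally bounded in some Sobolev space, by the uniform
boundedness principle. Since $P_x+P_y$ is elliptic, interior estimates and the
Sobolev embedding give the claim.
\end{proof}

Both $P_x$ and $P_y$ act on the kernel of $F(A)$ as multiplication of
$F(\lambda)$ by $\lambda$. Hence $\Pi$ and $E_t$ are smooth, and
$\{E_t\}_{t\ge1}$ is bounded in $C^\infty$. In particular $\Theta^>$ converges
for ${\rm Re}\,s<-1$.

Let $\rho=d(x,y)^2/4$, and let $a_j(x,y)$ be the heat kernel coefficients of $P$.
The next statement is Kac's principle of not feeling the boundary. For general
extensions see \cite{LS}, and for the hypoelliptic approach see \cite{CHT}.

\begin{lemma}\label{L2}
Near the diagonal,
\begin{equation}
E_t=(4\pi t)^{-n}e^{-\rho/t}\sum_{j=0}^Na_jt^j+S_t ,
\label{heat}
\end{equation}
where, for any given $k$ and for $N$ large, $S_t=-\Pi+O(t^k)$ locally in $C^k$ as
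$t\downarrow0$.
\end{lemma}

\begin{proof}
Embed a small ball $O\subset M$ isometrically in a closed manifold, carrying an
operator of the same form which equals $P$ on $O$. The heat kernel $E'_t$ of that
operator has the stated expansion, without $\Pi$ \cite[Theorem 2.30]{BGV}. Extend
$E_t+\Pi-E'_t$ by zero to $t<0$. The initial data cancel, so this distribution is
annihilated by $2\partial_t+P_x+P_y$ on $\R\times O\times O$. By hypoellipticity
it is smooth. It therefore vanishes to infinite order at $t=0$.
\end{proof}

These proofs use only the local coefficients of $P$ and $\|e^{-tA}\|\le1$. The
estimates are thus uniform when $g$ depends smoothly on a parameter in a compact
interval.

Since $[\nabla\rho]=0$ and $[\nabla_a\nabla_{b'}\rho]=-\frac12g_{ab}$, for smooth
$F$ we have
\begin{equation}
\tau_{ab}[F(\rho)a_j]=F(0)\,\tau_{ab}[a_j]-\tfrac12F'(0)\,g_{ab}[a_j].
\label{chain}
\end{equation}
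Put $\nu_j=j+1-n$. Then (\ref{heat}) gives
\begin{equation}
\Gamma(s+1)\Theta^<_{ab}=\frac1{(4\pi)^n}\sum_{j=0}^N
\left(\frac{\tau_{ab}[a_j]}{s+\nu_j}+\frac{g_{ab}[a_j]}{2(s+\nu_j-1)}\right)
+\int_0^1t^s\tau_{ab}[S_t]\,dt .
\label{uv}
\end{equation}
So $\Theta^<$ is meromorphic in $\mathbb C$, with at most a simple pole at $s=0$.

Let us pass to point splitting. By a {\em Green function} we mean a symmetric
distribution $G$ with $P_xG=\delta-\Pi$. By elliptic regularity, the Green
functions are exactly the kernels
\begin{equation}
G=\int_0^1E_t\,dt+B,\qquad B\mbox{ smooth and symmetric},
\label{GB}
\end{equation}
with $P_xB=E_1$. The Hadamard parametrix is
$H=(4\pi)^{-n}\sum_{j\le N}a_j\,\eta_{\nu_j}(\rho)$, where
\[
\eta_\nu(\rho)=-\frac{(-\rho)^\nu}{\nu!}\ln(e^{2\gamma}\mu^2\rho)
\quad(\nu=0,1,2,\dots),\qquad
\eta_\nu(\rho)=\Gamma(-\nu)\rho^\nu\quad\mbox{otherwise},
\]
and $\gamma$ is Euler's constant. The point-splitting tensor is
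\begin{equation}
\Tp_{ab}[G]:=\tau_{ab}[G-H]-\frac{g_{ab}[a_n]}{2(4\pi)^n},
\label{ps}
\end{equation}
with $a_n:=0$ for odd $D$. For $\Pi=0$ this is the standard conserved
prescription of \cite{M03}, in which one splits the points in
$T_{ab}[\phi]+\frac D{2(D+2)}g_{ab}\phi P\phi$. The two expressions agree because
$[P_xH]=-(n+1)(4\pi)^{-n}[a_n]$, the limit being taken from $x\ne y$. This is
Lemma 2.1(a) of \cite{M03} in our normalization. We use (\ref{ps}) also when
$\Pi\neq0$.

The following computation is a local version of the one in \cite{M99b}.

\begin{lemma}\label{L3}
For every kernel of the form {\rm(\ref{GB})}, $G-H$ is $C^2$ near the diagonal and
\begin{equation}
\Tp_{ab}[G]=T^<_{ab}+\tau_{ab}[B],\qquad
T^<_{ab}:=\FP_{s=0}\ \mu^{2s}\Theta^<_{ab}.
\label{key}
\end{equation}
\end{lemma}

\begin{proof}
The series of the generalized exponential integral gives
\[
\int_0^1t^{\nu-1}e^{-\rho/t}dt-\eta_\nu(\rho)
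=\sum_{k\ge0}c_{\nu k}\frac{(-\rho)^k}{k!},
\]
where $c_{\nu k}=1/(\nu-k)$ for $\nu\ne k$, and
$c_{kk}=\gamma+\ln\mu^2+\sum_{i=1}^k1/i$. By (\ref{heat}) and (\ref{chain}), $G-H$
is $C^2$ and
\[
\tau_{ab}[G-H]=\frac1{(4\pi)^n}\sum_{j=0}^N
\Big(c_{\nu_j0}\,\tau_{ab}[a_j]+\tfrac12c_{\nu_j1}\,g_{ab}[a_j]\Big)
+\int_0^1\tau_{ab}[S_t]\,dt+\tau_{ab}[B].
\]
Compare this with (\ref{uv}). The finite part of
$\mu^{2s}/\big(\Gamma(s+1)(s+\nu-k)\big)$ is $1/(\nu-k)$ for $\nu\neq k$, and
$\gamma+\ln\mu^2$ for $\nu=k$. For $k=0,1$ it equals $c_{\nu k}$, except that
$c_{11}$ is larger by $1$. The exception occurs for $j=n$ and is cancelled by the
last term of (\ref{ps}).
\end{proof}

A direct computation gives
\[
\nabla^a\tau_{ab}[\phi\otimes\phi]
=\tfrac12\big(\phi\nabla_bP\phi-P\phi\,\nabla_b\phi\big)-\tfrac12\phi^2\nabla_bU .
\]
Hence, for constant $U$, $\tau_{ab}[X]$ is conserved whenever $X$ and $P_xX$ are
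both symmetric. By (\ref{key}), $\Tp[G]$ is then conserved for every Green
function.

\section{The infrared finite case}

For $z>0$ let us add $z$ to the squared mass, and put
\[
G_z:=(A+z)^{-1}(1-\Pi),\qquad B_z:=\int_1^\infty e^{-zt}E_t\,dt .
\]
The tensor $\Tp[G_z]$, computed with the parametrix of $P+z$, always exists. We
call $A$ {\em transient} if $\sup_{z>0}\ip f{G_zf}<\infty$ for every test function
$f$. This says only that the smeared field, with zero modes removed, has finite
variance. It holds on closed manifolds and whenever there is a spectral gap, but it
requires no particular rate of decay of $E_t$.

\begin{theorem}\label{T1}
Let $M$ and $A$ be arbitrary.\\
{\rm(a)} If $\Tp_{ab}[G_z](x)$ has a limit as $z\downarrow0$, then $\Tz_{ab}(x)$
exists and equals that limit.\\
{\rm(b)} If $A$ is transient, then $G_z$ converges to a Green function $G_0$, and
$\Tz_{ab}=\Tp_{ab}[G_0]$ on $M$.\\
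{\rm(c)} If $A$ is the Friedrichs extension of $-\Delta$ and $\xi=0$, $U=0$, then
the hypothesis of {\rm(a)} holds at every point, whether or not $A$ is transient.
\end{theorem}

\begin{proof}
The expression (\ref{tau}) does not contain $U$, and $e^{-zt}E_t$ has an expansion
(\ref{heat}) with the coefficients of $P+z$ and a bounded remainder. The proof of
Lemma \ref{L3} therefore applies to it, and the resulting short-distance term is
continuous in $z$. Thus, locally uniformly,
\begin{equation}
\Tp_{ab}[G_z]=T^<_{ab}+\tau_{ab}[B_z]+o(1)\qquad(z\downarrow0).
\label{psz}
\end{equation}
Also $P_xB_z=P_yB_z=A(A+z)^{-1}e^{-(A+z)}$. By Lemma \ref{L1}(a) and the spectral
theorem,
\begin{equation}
P_xB_z\to E_1\quad\mbox{in }C^\infty\qquad(z\downarrow0).
\label{PB}
\end{equation}

(a) Insert $t^s=\Gamma(-s)^{-1}\int_0^\infty z^{-s-1}e^{-zt}dz$ in (\ref{split}).
For ${\rm Re}\,s<-1$, Fubini's theorem gives
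\begin{equation}
\Gamma(s+1)\,\Theta^>_{ab}(s,x)=\int_0^\infty e^z\,\tau_{ab}[B_z](x)\,d\pi_s(z),
\qquad d\pi_s(z):=\frac{z^{-s-1}e^{-z}}{\Gamma(-s)}\,dz .
\label{mean}
\end{equation}
The kernels $e^zB_z=\int_0^\infty e^{-zt}E_{t+1}dt$ are bounded in $C^\infty$ for
$z\ge1$. By hypothesis and (\ref{psz}), the integrand in (\ref{mean}) has a limit
at $z=0$. It is therefore bounded, and (\ref{mean}) continues $\Theta^>$ to
${\rm Re}\,s<0$. For real $s<0$, $\pi_s$ is a probability measure, and it
concentrates at $z=0$ as $s\uparrow0$. Hence
$\Theta^>_{ab}(s,x)\to\lim_{z\downarrow0}\tau_{ab}[B_z](x)$, and (\ref{psz}) gives
the claim.

(b) The numbers $\ip f{B_zf}\le\ip f{G_zf}$ increase to a finite limit as
$z\downarrow0$. By polarization, (\ref{PB}) and Lemma \ref{L1}(b), $B_z$ converges
in $C^\infty$ to a kernel $B_0$ with $P_xB_0=E_1$. Now use (\ref{psz}),
(\ref{key}) and (a).

(c) In this case
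\[
\tau_{ab}[B_z]=[\nabla_{(a}\nabla_{b')}B_z]
-\tfrac12g_{ab}\,g^{cd}[\nabla_c\nabla_{d'}B_z]+\tfrac12g_{ab}[P_xB_z].
\]
The last term converges by (\ref{PB}). For $v\in T_xM$, the number
$v^av^b[\nabla_a\nabla_{b'}B_z](x)$ increases as $z\downarrow0$, so it suffices to
bound it. It is the squared norm of the functional
$f\mapsto v^a\nabla_au(x)$ on $L^2$, where $u=B_z^{1/2}f$. Apply interior
estimates and the Poincar\'e inequality to $u$ minus its mean on a ball around
$x$. For some $J$ this gives
\[
|\nabla u(x)|\le C\Big(\|\nabla u\|+\sum_{j=1}^J\|A^ju\|\Big).
\]
Since $\|\nabla u\|=\|A^{1/2}u\|$, the right side is at most $C'\|f\|$, uniformly
in $z$.
\end{proof}

The three examples of \cite{M97b} fall under (b). The closed Einstein universe has
a gap. In the open one $[E_t]=O(t^{-3/2})$, and in the conical manifold
$[E_t]=O(t^{-2})$ locally.

\section{The critical case}

If $A$ is not transient, the analytic continuation may discard infrared
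divergences as well as ultraviolet ones, and still return a finite tensor. We want
to show that this tensor is again a point-splitting tensor.

In this section we assume that $e^{-tA}$ {\em preserves positivity}. This is true
for the Friedrichs extension on every manifold, for Neumann and Robin conditions,
and for the extensions on the cone considered in Section 5.

\begin{theorem}\label{T2}
Let $e^{-tA}$ preserve positivity.\\
{\rm(a)} If $A$ is not transient, there are a smooth $h>0$ with $Ph=0$ and a
function $b(z)\to+\infty$ such that, locally uniformly,
\begin{equation}
\Tp_{ab}[G_z]=b(z)\,T_{ab}[h]+O(1)\qquad(z\downarrow0).
\label{div}
\end{equation}
Thus $\Tp[G_z](x)$ stays bounded if and only if the classical stress tensor of $h$
vanishes at $x$.\\
{\rm(b)} Whether or not $A$ is transient, if $\Tz$ exists at every point of $M$,
then there is a Green function $G$ such that $\Tz_{ab}=\Tp_{ab}[G]$ on $M$.
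\end{theorem}

The proof rests on the fact that the resolvent diverges in one direction only, up
to a {\em bounded} remainder. Subtractions of a multiple of $h\otimes h$ along an
exhaustion of $M$ were used to construct Green functions by Li and Tam \cite{LT},
and by Ganguly and Pinchover \cite{GP} for general critical operators. We need the
analogous statement for the resolvent of $A$. Its proof uses two standard tools of
criticality theory, the ground state representation and the addition of a
compactly supported potential.

\begin{lemma}\label{L4}
Let $e^{-tA}$ preserve positivity and let $A$ be not transient. Put
$G_z^+=(A+z)^{-1}$. There are a smooth $h>0$ with $Ph=0$ and numbers
$\varepsilon_z>0$ such that $G^+_z-\varepsilon_z^{-1}h\otimes h$ is weakly bounded
for $0<z\le1$.
\end{lemma}

\begin{proof}
Fix a test function $w\ge0$, $w\ne0$. We shall use the following consequence of
the inhomogeneous Harnack inequality \cite[Theorems 8.17, 8.18]{GT}, interior
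estimates and the connectedness of $M$.

\smallskip
(H) A family of smooth solutions $u\ge0$ of $(P+W)u=F$ is bounded in $C^\infty$ if
$W$ and $F$ are bounded in $C^\infty$ and $\ip wu$ is bounded.

\smallskip
{\em Step 1: the function $h$.} Let $u_z=G_z^+w$. It is nonnegative, and hence
positive by the strong maximum principle. Suppose that $c(z):=\ip w{u_z}$ were
bounded. Then $u_z$ would be bounded in $C^\infty$ by (H). For each test function
$f\ge0$, $\ip w{G_z^+f}=\ip{u_z}f$ would be bounded, and so would $G_z^+f$, by (H)
again. Every test function is a difference of nonnegative ones, so $A$ would be
transient. Therefore $c(z)\uparrow\infty$. By (H), along some sequence
$z_k\downarrow0$ the functions $h_k=u_{z_k}/c(z_k)$ converge in $C^\infty$ to some
$h\ge0$. We have $Ph=0$ and $\ip wh=1$, and so $h>0$.

{\em Step 2: a lower bound for $A$.} We claim that, for smooth $u\in\Dom A$,
\begin{equation}
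\int_Mh^2|\nabla(u/h)|^2dv\le\ip u{Au}.
\label{gs}
\end{equation}
Let $L_t=e^{-t(A+z)}$, whose kernel is nonnegative, and let $\varphi=u/u_z$. We
have $L_tu_z=\int_t^\infty L_{t'}w\,dt'\le u_z$. It follows that
\begin{align*}
&\tfrac12\iint L_t(x,y)\,u_z(x)u_z(y)\big(\varphi(x)-\varphi(y)\big)^2dv\,dv\\
&\qquad=\int\varphi^2u_z\,L_tu_z\,dv-\ip u{L_tu}
\le\ip u{(1-L_t)u}\le t\ip u{(A+z)u}.
\end{align*}
Keeping $\varphi$ fixed, replace $u_z$ on the left by $\psi=\chi u_z$, where
$\chi$ is a test function with $0\le\chi\le1$. The left side does not increase,
and it becomes $\ip{\psi\varphi^2}{L_t\psi}-\ip{\psi\varphi}{L_t\psi\varphi}$.
This vanishes at $t=0$, and its derivative there is
\[
\ip{\psi\varphi}{P\psi\varphi}-\ip{\psi\varphi^2}{P\psi}
=\int\psi^2|\nabla\varphi|^2dv .
\]
Hence $\int\chi^2u_z^2|\nabla(u/u_z)|^2dv\le\ip u{(A+z)u}$. The integral is
unchanged when $u_z$ is multiplied by a constant. Take $z=z_k\to0$ and then
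$\chi\uparrow1$ to get (\ref{gs}).

Now let $f$ be a test function with $\ip fh=0$, supported in a fixed smooth
connected domain $\Omega\Subset M$, and let $u=G_z^+f$. Any multiple of $h$ can be
subtracted from $u$ in $\ip fu$. The Poincar\'e inequality for $u/h$ on $\Omega$
and (\ref{gs}) then give
$\ip fu\le C\|f\|\ip u{Au}^{1/2}\le C\|f\|\ip fu^{1/2}$. Therefore
\begin{equation}
\ip f{G_z^+f}\le C_\Omega\|f\|^2\qquad\mbox{if }\ip fh=0 .
\label{perp}
\end{equation}

{\em Step 3: the remaining direction.} The operator $(A+w+z)^{-1}$ preserves
positivity, by the Trotter formula. For $z_k<z$ we have $(A+w+z)h_k\ge wh_k$, and
hence $h_k\ge(A+w+z)^{-1}wh_k$. In the limit,
\[
v_z:=h-(A+w+z)^{-1}wh\ge0 .
\]
From the definition of $v_z$,
\begin{equation}
(P+w+z)v_z=zh,\qquad G_z^+(wv_z)=h-v_z .
\label{vz}
\end{equation}
Put $\varepsilon_z=\ip{wh}{v_z}$. Pair the first equation with a fixed nonzero
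test function $\psi\ge0$ supported in $\{w>0\}$. This gives
$z\ip\psi h=\ip{(P+w+z)\psi}{v_z}\le C\varepsilon_z$. So $\varepsilon_z>0$ and
$z/\varepsilon_z$ is bounded. By (H), $v_z/\varepsilon_z$ is bounded in
$C^\infty$. The test functions $f_z=wv_z/\varepsilon_z$ are therefore bounded,
they satisfy $\ip{f_z}h=1$, and by (\ref{vz})
\begin{equation}
G_z^+f_z=\varepsilon_z^{-1}h+O(1)\quad\mbox{in }C^\infty .
\label{par}
\end{equation}
Write any test function as $f=\ip fhf_z+f_z^\perp$. Then $f_z^\perp$ is bounded,
is supported in a fixed compact set and is orthogonal to $h$. Equations
(\ref{perp}) and (\ref{par}) give $\ip f{G_z^+f}=\varepsilon_z^{-1}\ip fh^2+O(1)$.
Polarization ends the proof.
\end{proof}

\noindent{\em Proof of Theorem \ref{T2}.}
(a) Since $zG_z^+\to\Pi$ strongly, Lemma \ref{L4} shows that $\Pi$ is a multiple of
$h\otimes h$, possibly zero. Moreover
$B_z=G_z^+-\Pi/z-\int_0^1e^{-zt}E_t\,dt$. So $B_z$ too is a multiple of
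$h\otimes h$ up to a weakly bounded term. As $\ip wh=1$, we can write
\[
B_z=b(z)\,h\otimes h+C_z,\qquad b(z):=\ip w{B_zw},
\]
with $C_z$ weakly bounded for $z\le1$. Since $P_xC_z=P_xB_z$, Lemma \ref{L1}(b)
shows that $C_z$ is bounded in $C^\infty$. The monotone function $b$ is unbounded
because $A$ is not transient. Now (\ref{div}) follows from (\ref{psz}).

(b) By Theorem \ref{T1}(b) we may suppose that $A$ is not transient. For
${\rm Re}\,s<-1$, (\ref{mean}) becomes
\begin{equation}
\Gamma(s+1)\Theta^>_{ab}=\hat b(s)\,T_{ab}[h]+\tau_{ab}[\hat C_s],
\label{dec}
\end{equation}
where $\hat b(s)=\int e^zb(z)\,d\pi_s$ and $\hat C_s=\int e^zC_z\,d\pi_s$. The
family $\{e^zC_z\}_{z>0}$ is bounded in $C^\infty$. Hence $\hat C_s$ is
holomorphic for ${\rm Re}\,s<0$, and bounded in $C^\infty$ for real $s<0$. By
(\ref{PB}), $P_x\hat C_s\to E_1$ as $s\uparrow0$. Choose $s_k\uparrow0$ such that
$\hat C_{s_k}\to C$ in $C^\infty$. Then $C$ is symmetric and $P_xC=E_1$.

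If $T_{ab}[h]$ vanishes identically, (\ref{def}) and (\ref{dec}) give
$\Tz=T^<+\tau[C]$, and we put $b_0=0$. Otherwise pick one point and one component
where $T_{ab}[h]\ne0$. There (\ref{dec}) shows that $\hat b$ continues
meromorphically to ${\rm Re}\,s<0$, so that (\ref{dec}) holds in that half-plane at
every point of $M$. At the chosen point, (\ref{def}) also gives
\[
\frac{\mu^{2s}\,\hat b(s)}{\Gamma(s+1)}=\frac{b_{-1}}s+O(1)\qquad(s\uparrow0).
\]
Pass to a subsequence of $s_k$ along which the $O(1)$ term converges, say to
$b_0$. Comparing (\ref{dec}) with (\ref{def}) along this subsequence, we get at
every point
\[
\Tz_{ab}=T^<_{ab}+\tau_{ab}[C+b_0\,h\otimes h].
\]
In both cases $G=\int_0^1E_t\,dt+C+b_0\,h\otimes h$ is a Green function, and
$\Tz=\Tp[G]$ by Lemma \ref{L3}. \hfill$\Box$

\section{The variation of the effective action}

If $A$ is transient, then $\int_1^\infty[E_t]\,dt=[B_0]$ is finite. So $\zeta(s,x)$
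is holomorphic near $s=0$, and the effective Lagrangian
\[
{\cal L}(x):=\frac12\frac d{ds}\Big|_{s=0}\mu^{2s}\zeta(s,x)
\]
is well defined. In the sign convention of \cite{M97b}, its integral would be
$\ln Z$. This integral usually diverges, both at infinity and at boundaries or
singular points. We show that its variations do not.

Let $g_\alpha$, $0\le\alpha\le1$, be a smooth family of metrics equal to $g_0=g$
outside a fixed compact set. Let $A_\alpha$ act as
$-\Delta_\alpha+\xi R_\alpha+U$ on the fixed domain $\Dom A$, so that the boundary
conditions are not varied. A dot denotes $\partial/\partial\alpha$. We call an
operator {\em admissible} if it is nonnegative and transient and has no zero modes.

\begin{theorem}\label{T3}
Each $A_\alpha$ is self-adjoint in $L^2(M,dv_\alpha)$, and the set of $\alpha$ for
which $A_\alpha$ is admissible is open. If all the $A_\alpha$ are admissible, then
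${\cal L}_1dv_1-{\cal L}_0dv_0$ is absolutely integrable over $M$, and
\begin{equation}
\ln\frac{Z_1}{Z_0}:=\int_M({\cal L}_1dv_1-{\cal L}_0dv_0)
=-\frac12\int_0^1d\alpha\int_M\Tz_{ab}(x|A_\alpha)\,\dot g^{ab}_\alpha\,dv_\alpha .
\label{var}
\end{equation}
The inner integral on the right is continuous in $\alpha$.
\end{theorem}

The usual construction of relative determinants \cite{Mu} assumes a large-time
expansion of the relative heat trace. No such expansion is available here.
Hilbert's inequality takes its place.

\medskip
\begin{proof}
{\em Step 1: a fixed Hilbert space.} Let $\omega_\alpha=(dv_\alpha/dv_0)^{1/2}$.
Multiplication by $\omega_\alpha$ preserves $\Dom A$, because
$H^2_{\rm comp}\subset\Dom A\subset H^2_{\rm loc}$. Put
$\tilde A_\alpha=\omega_\alpha A_\alpha\omega_\alpha^{-1}$, acting in
$L^2(M,dv_0)$. Fix a test function $0\le\chi\le1$ equal to $1$ near the set where
the metric varies. The difference $Q=\tilde A_\alpha-\tilde A_{\alpha'}$ is a
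symmetric differential operator of order at most two, with $Q=\chi Q\chi$ and
coefficients of size $O(|\alpha-\alpha'|)$. The interior estimate
\begin{equation}
\|\chi u\|_{H^2}\le C\big(\|\tilde A_\alpha u\|+\|u\|_{L^2(\Omega)}\big)
\label{ell}
\end{equation}
holds uniformly in $\alpha$, where $\Omega\Subset M$ is an open neighbourhood of
${\rm supp}\,\chi$. Finitely many applications of the Kato--Rellich theorem give
self-adjointness.

Vary $\int\phi P\phi\,dv$ at fixed $u=\omega_\alpha\phi\in C_c^\infty(M)$. Then
$\dot\phi=\frac14g_{ab}\dot g^{ab}\phi$, and
\begin{equation}
\ip u{\dot{\tilde A}u}
=\int\big(T_{ab}[\phi]+\tfrac12g_{ab}\phi P\phi\big)\dot g^{ab}dv
=\int\tau_{ab}[\phi\otimes\phi]\,\dot g^{ab}dv .
\label{dA}
\end{equation}

{\em Step 2: admissibility.} A nonnegative $\tilde A=\tilde A_\alpha$ is admissible
if and only if
\begin{equation}
\|u\|^2_{L^2(\Omega')}\le C_{\Omega'}\ip u{\tilde Au}
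\qquad\mbox{for all }u\in\Dom A,\ \Omega'\Subset M .
\label{hardy}
\end{equation}
Indeed, if it is admissible then $B_z$ is bounded in $C^\infty$. So the
compression of $(\tilde A+z)^{-1}$ to $L^2(\Omega')$ is uniformly bounded, which is
(\ref{hardy}). Conversely, (\ref{hardy}) excludes zero modes, and applied to
$u=(\tilde A+z)^{-1}f$ it gives transience.

Split $u$ into its spectral parts in $[0,1]$ and $(1,\infty)$. Use (\ref{ell}) and
(\ref{hardy}) for the first part. For the second, use the bound
$\|\chi u\|_{H^1}\le C\|(1+\tilde A)^{1/2}u\|$, which follows from (\ref{ell}) by
interpolation. We obtain $\|\chi u\|^2_{H^1}\le C\ip u{\tilde Au}$, and hence
\begin{equation}
|\ip u{(\tilde A_{\alpha'}-\tilde A_\alpha)u}|
\le C|\alpha-\alpha'|\,\ip u{\tilde A_\alpha u}.
\label{comp}
\end{equation}
So admissibility is an open condition, and the constants in (\ref{hardy}) are
locally uniform in $\alpha$. From now on all the $A_\alpha$ are admissible, and the
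constants are uniform by compactness. By (\ref{comp}), $G_0$ is weakly continuous
in $\alpha$. So is $E_t$, since by (\ref{ell}) the resolvents are norm continuous.
Lemmas \ref{L1}--\ref{L3} then show that $\Tz(x|A_\alpha)$ is continuous in
$\alpha$, locally uniformly in $x$.

{\em Step 3: the relative heat trace.} Put $k=D+3$, so that $Q$ is of trace class
from $H^k$ to $L^2$. Let $\Phi_\alpha(t)$ be the Hilbert--Schmidt norm of
$\chi e^{-t\tilde A_\alpha}:L^2\to H^k$. It is bounded, uniformly in $\alpha$, when
$t$ is bounded away from $0$. For $t_1,t_2>0$, the trace norm satisfies
\begin{equation}
\|e^{-t_1\tilde A_\alpha}Qe^{-t_2\tilde A_{\alpha'}}\|_1
\le C|\alpha-\alpha'|\min\{1,\Phi_\alpha(t_1)\}\,\Phi_{\alpha'}(t_2).
\label{tn}
\end{equation}
By taking adjoints, the same holds with $(t_1,\alpha)$ and $(t_2,\alpha')$
exchanged on the right. Duhamel's formula reads
\begin{equation}
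e^{-t\tilde A_\alpha}-e^{-t\tilde A_{\alpha'}}
=-\int_0^te^{-t_1\tilde A_\alpha}\,Q\,e^{-(t-t_1)\tilde A_{\alpha'}}dt_1 .
\label{duh}
\end{equation}
One of the two times is at least $t/2$. So the left side has trace norm
$O(|\alpha-\alpha'|)$ for fixed $t$. Divide by $\alpha-\alpha'$, take the trace
and let $\alpha\to\alpha'$. By dominated convergence, the limit is
$-t\Tr(\dot{\tilde A}e^{-t\tilde A})$ at $\alpha'$.

Let $d_t:=[E^1_t]\,dv_1-[E^0_t]\,dv_0$, where $E_t^\alpha=e^{-tA_\alpha}$. This
density is the diagonal of the kernel of $e^{-t\tilde A_1}-e^{-t\tilde A_0}$. For
a trace class operator with continuous kernel, the diagonal integrates to the
trace, and its $L^1$ norm is at most the trace norm. Using (\ref{dA}), we find
\begin{equation}
\int_Md_t=-t\int_0^1I_\alpha(t)\,d\alpha,\qquad
I_\alpha(t):=\Tr(\dot{\tilde A}_\alpha e^{-t\tilde A_\alpha})
=\int_M\tau_{ab}[E^\alpha_t]\,\dot g^{ab}_\alpha dv_\alpha .
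\label{tr}
\end{equation}

{\em Step 4: large times.} Let
$F_T(\lambda)^2=\int_{1/2}^Te^{-2t\lambda}dt\le e^{-\lambda}/(2\lambda)$. Then
$\int_{1/2}^T\Phi_\alpha^2dt$ is the squared Hilbert--Schmidt norm of
$\chi F_T(\tilde A_\alpha):L^2\to H^k$. Interior estimates and (\ref{hardy}) give,
for some $J$,
\[
\|\chi u\|_{H^{k+D}}\le C\big(\|\tilde A_\alpha^{1/2}u\|+\|\tilde A_\alpha^Ju\|\big).
\]
Hence $\chi F_T(\tilde A_\alpha):L^2\to H^{k+D}$ is bounded uniformly in $T$ and
$\alpha$. On functions supported in ${\rm supp}\,\chi$, the embedding
$H^{k+D}\to H^k$ is Hilbert--Schmidt. So the functions $\Psi_\alpha$, equal to $1$
on $(0,\frac12)$ and to $\Phi_\alpha$ on $[\frac12,\infty)$, are uniformly bounded
in $L^2(0,\infty)$.

If $t_1+t_2\ge1$, one of the two versions of (\ref{tn}) bounds the trace norm by
$C\Psi_\alpha(t_1)\Psi_{\alpha'}(t_2)$. From (\ref{duh}) and Hilbert's double
integral inequality,
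\begin{equation}
\int_1^\infty\frac{dt}t\int_M|d_t|
\le C\int_0^\infty\!\!\int_0^\infty
\frac{\Psi_1(t_1)\Psi_0(t_2)}{t_1+t_2}\,dt_1dt_2
\le C\pi\,\|\Psi_1\|_2\|\Psi_0\|_2<\infty .
\label{hil}
\end{equation}
In the same way $|I_\alpha(t)|\le C\Psi_\alpha(t/2)^2$ for $t\ge1$. So
$\int_1^\infty|I_\alpha|\,dt$ is bounded uniformly in $\alpha$.

{\em Step 5: small times.} Let $f\in L^2$ vanish on $\Omega$. Extended by zero to
$t<0$, the function $e^{-t\tilde A_0}f$ solves the heat equation on
$\R\times\Omega$, and its $L^2$ norm is at most $\|f\|$ at each time. Interior
parabolic estimates bound all its derivatives on $[-1,1]\times{\rm supp}\,\chi$ by
$C\|f\|$. Taylor's formula at $t=0$ then gives
$\|\chi e^{-t\tilde A_0}f\|_{H^k}\le C_jt^j\|f\|$ for every $j$ and $t\le1$.
Multiplying (\ref{duh}) on both sides by the indicator function of
$M\setminus\Omega$, we obtain
\begin{equation}
\int_{M\setminus\Omega}|d_t|=O(t^j)\qquad\mbox{for every }j\quad(t\downarrow0).
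\label{far}
\end{equation}

{\em Step 6: the Mellin transform.} Consider
$\zeta_1(s)\,dv_1-\zeta_0(s)\,dv_0$, split at $t=1$. By (\ref{far}) outside
$\Omega$ and Lemma \ref{L2} inside, the part
$\Gamma(s)^{-1}\int_0^1t^{s-1}d_t\,dt$ continues meromorphically with values in
$L^1(M)$, and it is regular at $s=0$. By (\ref{hil}), the other part lies in
$L^1(M)$ for $s\le0$. By dominated convergence it equals
$s\int_1^\infty d_t\,dt/t+o(s)$ in $L^1(M)$ as $s\uparrow0$. Therefore
$\mu^{2s}(\zeta_1dv_1-\zeta_0dv_0)$ has a left derivative at $s=0$ in $L^1(M)$.
This derivative is $2({\cal L}_1dv_1-{\cal L}_0dv_0)$, which proves the
integrability.

Apply (\ref{tr}) to the two parts separately, to the first for large
${\rm Re}\,s$ and then by continuation. For small $s<0$ we get
\[
\int_M\mu^{2s}\big(\zeta_1(s)\,dv_1-\zeta_0(s)\,dv_0\big)
=-s\int_0^1d\alpha\int_M\mu^{2s}\Theta_{ab}(s,x|A_\alpha)\,
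\dot g_\alpha^{ab}dv_\alpha .
\]
Take the left derivative at $s=0$. On the right this commutes with the integrals,
by the uniformity of Lemma \ref{L2} and the bound on
$\int_1^\infty|I_\alpha|\,dt$. With (\ref{def}), the result is (\ref{var}).
\end{proof}

\section{The conical manifold}

Let us now consider ${\cal C}_\beta\times\R^2$, with the tip removed and the metric
\[
ds^2=r^2d\theta^2+dr^2+dx_3^2+dx_4^2,\qquad\theta\in\R/\beta\mathbb Z,\qquad
\kappa:=2\pi/\beta .
\]
The Friedrichs heat kernel of the two-dimensional cone is
\begin{equation}
\frac{e^{-(r^2+r'^2)/4t}}{2\beta t}\sum_{j\in\mathbb Z}
e^{ij\kappa(\theta-\theta')}I_{\kappa|j|}\Big(\frac{rr'}{2t}\Big).
\label{cone}
\end{equation}
On compact sets it is $O(t^{-1})$ as $t\to\infty$, and the terms with $j\ne0$ add
up to $O(t^{-1-\kappa})$. Hence the massless Friedrichs operator on
${\cal C}_\beta\times\R^2$ has $[E_t]=O(t^{-2})$ and is admissible.

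\medskip\noindent{\em The energy relation.}
In \cite{M97b} the Lagrangian was integrated over $r>\epsilon$ and then
differentiated in $\beta$. The relation
$-\partial_\beta\ln Z=-\int\langle T^0_0\rangle\sqrt g\,d^3x$ was found to hold,
up to a constant, only for $\xi=1/9$. Theorem \ref{T3} gives an exact relation if
the cutoff is put on the variation, and the Lagrangian is integrated everywhere.

Take any static manifold $S^1_\beta\times\Sigma$, with an admissible extension
invariant under translations of $\theta=x^0$. Let $f\in C_c^\infty(\Sigma)$, and
let $g_\alpha$ be obtained by multiplying $g_{00}$ by $e^{2\alpha f}$. Where $f=1$,
this is the same as replacing $\beta$ by $e^\alpha\beta$. Since
$\dot g^{00}=-2fg^{00}$, (\ref{var}) gives
\begin{equation}
-\frac1\beta\frac d{d\alpha}\Big|_{\alpha=0}\ln\frac{Z_\alpha}{Z_0}
=-\int_\Sigma f\,(\Tz)^0_0\,\sqrt g\,d^{D-1}x .
\label{law}
\end{equation}
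This holds for every $\xi$, with no boundary term and no added constant. On the
massless cone, inserting the known point-splitting tensor \cite{FrS,M97b}, the
right side is
\[
\frac{\kappa^4-1+10(1-6\xi)(\kappa^2-1)}{480\pi^2}
\int f\,\frac{dr\,dx_3\,dx_4}{r^3}.
\]
The dependence on $\xi$ is natural here, because the metrics $g_\alpha$ are curved.
For $\xi=0$ this is the smeared Hamiltonian density of \cite{M97b}.

\medskip
For the next two examples, let $\phi(r)$ solve $(-\Delta+m^2)\phi=0$. By
(\ref{tau}),
\begin{equation}
T^3_3[\phi]=2(\xi-\tfrac14)(\phi'^2+m^2\phi^2),\qquad
T^\theta_\theta[\phi]-T^3_3[\phi]=-2\xi\,\phi\phi'/r .
\label{rad}
\end{equation}
So, whatever $\xi$ is, the tensor $T_{ab}[\phi]$ is nonzero wherever
$\phi\phi'\neq0$.

\medskip\noindent{\em A theory which is not $\zeta$-regular.}
Let us make the two cutoffs of \cite{M97b} part of the geometry. Keep only $r>1$,
with a Dirichlet wall at $r=1$, and replace $\R^2$ by a flat torus of area
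${\cal A}$. Let $U=0$. By Weber's transform, the functions which are constant in
$\theta,x_3,x_4$ contribute to $E_t$ the term
\[
\frac1{\beta{\cal A}}\int_0^\infty e^{-tp^2}\psi_p(r)\psi_p(r')\,p\,dp,\qquad
\psi_p(r)=\frac{J_0(p)Y_0(pr)-Y_0(p)J_0(pr)}{\sqrt{J_0(p)^2+Y_0(p)^2}} .
\]
As $p\to0$, $|\ln p|\,\psi_p(r)\to\ln r$ in $C^\infty$. The nonconstant torus
modes decay exponentially. By domain monotonicity and (\ref{cone}), the remaining
modes contribute $O(t^{-1-\kappa})$ on the diagonal. They form a nonnegative
operator, and $A^je^{-tA}\le C_je^{-tA/2}$ for $t\ge1$, so Lemma \ref{L1}(a)
extends this bound to all derivatives. Therefore
\[
[E_t]=O\Big(\frac1{t\ln^2t}\Big),\qquad
\tau_{ab}[E_t]=\frac{2\,T_{ab}[\ln r]+o(1)}{\beta{\cal A}\;t\ln^2t}
\qquad(t\to\infty).
\]
The operator is admissible, so Theorems \ref{T1} and \ref{T3} apply. However, as
$s\uparrow0$, the integral $\int_1^\infty t^s\tau_{ab}[E_t]\,dt$ stays bounded,
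while by (\ref{rad}) the $s$ derivative of some component diverges at each point.
No function meromorphic at $0$ behaves in this way. Hence $\zeta_{ab}(s,x|A)$ is
not meromorphic at $s=1$, for any $\xi$ and any $x$. The one-sided limit in
(\ref{def}) cannot be dispensed with.

\medskip\noindent{\em The other extensions at the tip.}
Return to ${\cal C}_\beta\times\R^2$. Kay and Studer \cite{KS} described the
extensions $-\Delta_q$, $q>0$, of the Laplacian of the two-dimensional cone which
allow a logarithm at the tip in the rotation invariant sector. Their spectrum is
$\{-q^2\}\cup[0,\infty)$, and the normalized bound state is
$h=(2/\beta)^{1/2}qK_0(qr)$. For $p>q$, the kernel of $(-\Delta_q+p^2)^{-1}$
exceeds the Friedrichs one by $K_0(pr)K_0(pr')/(\beta\ln(p/q))>0$ \cite{AKO}. So
these extensions preserve positivity. Let
\[
A=-\Delta_q-\partial_3^2-\partial_4^2+m^2 .
\]
For $m>q$ there is a gap, and Theorems \ref{T1} and \ref{T3} apply. At the
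threshold $m=q$ we have $Ph=0$, and the product form of the heat kernel gives
\[
\tau_{ab}[E_t]=\frac{T_{ab}[h]}{4\pi t}+\frac{h^2\,e_{ab}}{8\pi t^2}
+O(e^{-m^2t}),
\]
where $e_{ab}$ is the metric of the factor $\R^2$. By (\ref{psz}) and (\ref{rad}),
$\Tp[G_z]$ diverges at every point, like $(4\pi)^{-1}\ln(1/z)\,T_{ab}[h]$.
Nevertheless the theory is $\zeta$-regular, since
\[
\Gamma(s+1)\Theta^>_{ab}=-\frac{T_{ab}[h]}{4\pi s}+\frac{h^2\,e_{ab}}{8\pi(1-s)}
+\mbox{(entire function)} ,
\]
and similarly $\zeta(s,x)$ is meromorphic and regular at $0$. Thus $\Tz$ exists
although the hypothesis of Theorem \ref{T1}(a) fails. By Theorem \ref{T2}(b), it is
still the point-splitting tensor of a Green function. Adding the residue of
(\ref{uv}), we find
\[
\frac{\partial\Tz_{ab}}{\partial\ln\mu^2}={\cal R}_{ab}
=\frac{m^4}{64\pi^2}\,g_{ab}-\frac1{4\pi}\,T_{ab}[h].
\]
The last term depends on $r$, although the manifold is flat. Unlike in the closed
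case, a change of $\mu$ is therefore not a local geometric renormalization: it also
changes the Green function by a multiple of $h\otimes h$.

\section{Summary and discussion}

The agreement between the local $\zeta$-function and point-splitting stress
tensors was checked in examples in \cite{M97b} and proven for closed manifolds in
\cite{M99b}. We have proven it on every Riemannian manifold and for every
nonnegative self-adjoint extension, under the sole condition that the
point-splitting tensor be infrared finite. For positivity preserving extensions,
the only possible infrared divergence is a multiple of the classical stress tensor
of one positive solution. In that class the $\zeta$ method, whenever it gives a
result on $M$, gives the point-splitting tensor of a Green function.

For admissible operators the same tensor is the variation of an absolutely
convergent relative effective action. This restores the variational meaning of the
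method in situations where $\ln Z$ is infinite, and it yields the relation
(\ref{law}).

Two features of the closed case do not survive. The tensorial $\zeta$ function need
not be meromorphic, even in a flat manifold with a Dirichlet wall. When it is
meromorphic, its pole may have an infrared origin, and then the dependence on
$\mu$ is not local.

All the results concern Euclidean scalar fields. We have not decided whether
Theorem \ref{T2}(b) holds for extensions which do not preserve positivity.
Theorem \ref{T3} requires variations supported away from the singularities. So
(\ref{law}) does not identify the effective action of the physical cone with a
canonical partition function, and it is compatible with the distinction between
the physical and optical manifolds drawn in \cite{M97b}.

\end{document}
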